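\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\L{\mathcal{L}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{prop}[lem]{\bf Proposition}
\newtheorem{defi}[lem]{\bf Definition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Invasion times and sharp delays for one-dimensional\\ monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time at which a point $x$ is invaded by the solution of $\partial_tu-a(x)\partial_{xx}u-q(x)\partial_xu=f(x,u)$, where $f$ is of KPP type, the initial datum is compactly supported, and the dependence on $x$ has no particular structure. From the linearized stationary equation we construct two quantities $\tau(x)$ and $D(x)$. We prove that, in every medium, the time needed to cross $(0,x)$ exceeds $\tau(x)$ by a delay of exact order $D(x)$. For the Cauchy problem we obtain two-term bounds which imply the spreading theorem of Berestycki and Nadin. We also obtain matching bounds at the leading edge of any medium in divergence form, up to $O(\ln x)$, and at all points of a medium with a spectral gap. The order of $D(x)$ always lies between $\ln x$ and $x^{1/2}$, and it is at most $x^{1/3}$ when there is a gap. The exponents $1/2$ and $1/3$ are both optimal.
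\end{abstract}

\noindent{\bf Key-words:} Heterogeneous reaction-diffusion equations, Spreading speeds, Bramson delay, Principal eigenvalues, Sturm--Liouville theory.

\smallskip
\noindent{\bf AMS classification.} Primary: 35B40, 35K57. Secondary: 34B24, 60G51.

\section{Introduction}

This paper deals with the position, at large times, of the solution of
\begin{equation}\label{Cauchy}
\partial_tu-a(x)\partial_{xx}u-q(x)\partial_xu=f(x,u)\ \hbox{ in }(0,\infty)\times\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
The coefficients are bounded and uniformly continuous. We assume no periodicity, ergodicity or slow variation. The model nonlinearity is $c(x)s(1-s)$ with $\inf c>0$, and $u_0$ has compact support. We describe the invasion by the state $1$ through
$$T(x):=\inf\{t:\ u(s,x)\geq\tfrac12\hbox{ for all }s\geq t\},\qquad T^+(x):=\inf\{t:\ \sup_{y\geq x}u(t,y)\geq\tfrac12\}.$$
These are the {\em invasion time} of $x$ and the {\em arrival time of the leading edge}. They may be far apart, because a favourable region can be colonised before the points on its left \cite{DHH,HN}.

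For $\partial_tu=\partial_{xx}u+u(1-u)$ one has $T(x)\sim x/2$ \cite{AW}. Bramson's theorem \cite{Br} gives $T(x)=x/2+\frac34\ln x+O(1)$.

For general coefficients, the known results concern the lower and upper spreading speeds $w_*=\liminf x/T(x)$ and $w^*=\limsup x/T(x)$. Berestycki and Nadin \cite{BN} proved that
\begin{equation}\label{BNthm}
\underline w\leq w_*\leq w^*\leq\overline w,
\end{equation}
where $\underline w$ and $\overline w$ are defined by generalized principal eigenvalues. They later extended this to space-time heterogeneous equations in any dimension \cite{BN2}. It may happen that $w_*<w^*$ \cite{GGN}. At best, (\ref{BNthm}) determines $T(x)$ up to $o(x)$.

The next term has been studied in special classes of media. The delay is logarithmic in periodic media \cite{HNRR}. In mixing random media, under a condition on the velocity, the front stays within a logarithmic distance of that of the linearized equation \cite{CD,DS}, and Kriechbaum \cite{Kr} found a tight centering for the corresponding branching random walk. When the medium varies smoothly and slowly in {\em time}, Fang and Zeitouni \cite{FZ} discovered a delay of order $t^{1/3}$ and conjectured that it is the worst possible in that setting. Its coefficient was computed in \cite{MZ,Ma,NRR}. Algebraic delays can also be caused by nonlocal competition \cite{BHR}.

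Our aim is to find the order of the delay without any structural assumption. Two features have to be taken into account.
\begin{itemize}
\item The exponential rate that governs the front changes with the position, and it can only decrease along the way.
\item The delay is created when this rate decreases, and all scales contribute.
\end{itemize}
One consequence is that, for spatial heterogeneities, the worst delay is of order $x^{1/2}$ and not $x^{1/3}$.

\section{Statement of the results}

\subsection{Hypotheses}

We keep the hypotheses of \cite{BN}. The functions $a$, $q$ and $f(\cdot,s)$ are bounded and uniformly continuous, uniformly in $s\in[0,1]$, and $\inf a>0$. The function $f$ is $\mathcal C^{1+\alpha}$ in $s$, uniformly in $x$. With $c(x):=f'_s(x,0)$, we assume
$$f(x,0)=f(x,1)=0,\qquad 0<\inf_{y}f(y,s)\leq f(x,s)\leq c(x)s\quad\hbox{for }0<s<1,$$
and $\liminf_{|x|\to\infty}(4ac-q^2)>0$. The datum $u_0\not\equiv0$ is compactly supported and $0\leq u_0\leq1$. Then $u\to1$ locally uniformly \cite{BHN}.

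We place the origin so far to the right that $u_0=0$ on $[0,\infty)$ and $\inf_{[0,\infty)}(4ac-q^2)>0$. Let
$$\L\phi:=a\phi''+q\phi'+c\phi,$$
and let $\Lambda(y,z)$ be the largest Dirichlet eigenvalue of $\L$ in $(y,z)$. There is $\eta>0$ such that $ap^2+qp+c\geq2\eta(1+p^2)$ on $[0,\infty)$ for all $p\in\R$. If $\phi>0$ and $\L\phi\leq\eta\phi$, then $p=\phi'/\phi$ satisfies $ap'\leq-\eta(1+p^2)$, which is possible only on intervals of bounded length. We can thus fix an integer $L\geq3$ such that
\begin{equation}\label{defL}
\Lambda(y,y+L)>\eta\quad\hbox{for all }y\geq0 .
\end{equation}
The letters $C$ and $\kappa$ denote large and small positive constants, which depend only on the equation and on $u_0$. We write $A\asymp B$ for $\kappa B\leq A\leq CB$.

\subsection{The main tool: monotone paths of exponents}

Take integers $n\geq L$ and $b\geq n+L$. Let $\phi_\gamma$ solve
$$\L\phi_\gamma=\gamma\phi_\gamma,\qquad\phi_\gamma(b)=0,\qquad\phi_\gamma'(b)=-1 .$$
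Put $\lambda(y):=\Lambda(y,b)$. This is a decreasing function of $y$, and we set $\lambda(b)=-\infty$. If $\gamma>\lambda(y)$, then $\phi_\gamma>0$ on $[y,b)$, and we define
$$\mu(\gamma,y):=-\frac{\phi_\gamma'(y)}{\phi_\gamma(y)},\qquad\dot\mu:=\partial_\gamma\mu,\qquad\rho:=-\partial_\gamma^2\mu .$$

\begin{defi}
A {\bf path} is a sequence $\gamma_1\geq\dots\geq\gamma_n$ with $\gamma_k>\lambda(k-1)$. We identify it with the function $\Gamma$ equal to $\gamma_k$ on $[k-1,k)$. Its {\bf time} is
$$S_b(\Gamma):=\int_0^n\frac{\mu(\Gamma(y),y)}{\Gamma(y)}\,dy=\sum_{k=1}^n\frac1{\gamma_k}\ln\frac{\phi_{\gamma_k}(k-1)}{\phi_{\gamma_k}(k)},$$
and its {\bf delay} is
$$D_b(\Gamma):=\sum_I\min\{1,J(I)\},\qquad J(I):=|I|^2\int_{\{y\in[0,n):\,\Gamma(y)\in I\}}\rho\big(\Gamma(y)+|I|,y\big)\,dy .$$
The sum runs over the dyadic intervals $I=[j2^{-i},(j+1)2^{-i})$, $i,j\geq0$.
\end{defi}

The time $S_b$ is strictly concave in $(1/\gamma_1,\dots,1/\gamma_n)$ and has a unique maximizer, which we call the {\em optimal path} (Lemma \ref{lem-opt}). We set
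$$\tau_b(n):=\max_\Gamma S_b(\Gamma),\qquad\tau(n):=\tau_{n+L}(n),$$
and we denote by $D(n)$ the delay of the optimal path for $b=n+L$. These quantities involve only a linear ordinary differential equation on a bounded interval.

The $k$-th term of $S_b$ is the time that a level set of $e^{\gamma_kt}\phi_{\gamma_k}$ takes to go from $k-1$ to $k$. Since $u\leq1$, a bound $u\leq e^{\gamma(t-t_0)}$ remains true when $\gamma$ is lowered, which explains why paths are nonincreasing. Optimization problems with this monotonicity constraint appear in \cite{BK,Ma}. The integral of $\rho$ is the variance of a crossing time. Thus $D$ counts, over all scales $\delta$, how often the fluctuations of that time reach $1/\delta$ before $\Gamma$ has dropped by $\delta$.

\subsection{Statement of the results}

Since $|T(x)-T(y)|\leq C(1+|x-y|)$ by Lemma \ref{lem-growth}, it is enough to consider integer points. Let $u_n$ solve (\ref{Cauchy}) in $(-\infty,n+L)$ with $u_n(t,n+L)=0$. The {\em crossing time} $T_0(n)$ is the first time at which $u_n(t,n)=\vartheta_0$, where $\vartheta_0>0$ is a small fixed level.

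\begin{thm}\label{thm-main}
There is an integer $K$ such that, for all $n\geq L$,
\begin{enumerate}
\item $\kappa\ln n\leq D(n)\leq C\sqrt n$,
\item $\tau(n)+\kappa D(n)-C\leq T_0(n)\leq\tau(n)+CD(n)$,
\item $\tau_{Kn}(n)+\kappa\ln n-C\leq T(n)\leq\tau(n)+CD(n)$.
\end{enumerate}
\end{thm}

No further hypothesis is needed here. The two sides of part 3 involve different values of $b$, because the medium beyond $n$ may speed up the invasion of $n$. The next two theorems give matching bounds for the Cauchy problem. The first allows arbitrary $a$ and $f$.

\begin{thm}\label{thm-edge}
Assume that
\begin{equation}\label{drift}
\sup_{0\leq y\leq z}\int_y^z\frac qa<\infty,
\end{equation}
which holds if $q\leq0$ or $q=a'$. Then, for all integers $x\geq L$,
$$\min_{n\geq x}\{\tau(n)+\kappa D(n)\}-C\ln x\leq T^+(x)\leq\min_{n\geq x}\{\tau(n)+CD(n)\}.$$
In particular $T^+(x)=\min_{n\geq x}\tau(n)+O(\sqrt x)$.
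\end{thm}

We say that the medium has a {\em spectral gap} if there are $\gamma_*>\sup_b\Lambda(0,b)$ and an integer $M\geq1$ such that, for all $n$, the optimal path for $b=n+L$ satisfies $\gamma_k\geq\gamma_*$ for $k\leq n-M$. This plays the role of the velocity condition of \cite{CD,DS}.

\begin{thm}\label{thm-gap}
If the medium has a spectral gap, then
$$\tau(n)+\kappa D(n)-C\leq T(n)\leq\tau(n)+CD(n),$$
$$D(n)\asymp\sum_I\min\big\{1,\ |I|^2\,\#\{k:\gamma_k\in I\}\big\}\leq Cn^{1/3}.$$
There is a spectral gap if $a\equiv1$, $q\equiv0$ and $\sup_{[0,\infty)}c<2\inf_{[0,\infty)}c$.
\end{thm}

The last condition also appears in Zlato\v s's construction of transition fronts \cite{Z}.

These results give the order of the delay but not its coefficient. When there is no spectral gap, they do not give matching bounds for points behind the leading edge, nor for $T^+$ when (\ref{drift}) fails. We leave these questions open.

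\subsection{Derivation of earlier results}

We recall the definitions of \cite{BN}. Consider functions $\psi>0$ such that $\psi'/\psi$ is bounded and $\ln\psi(x)=-px+o(x)$ as $x\to+\infty$. Let $\underline H(-p)$ be the supremum of the $\gamma$ for which such a function satisfies $\L\psi\geq\gamma\psi$ near $+\infty$. Let $\overline H(-p)$ be the infimum for the reverse inequality. Then $\underline w=\min_{p>0}\underline H(-p)/p$ and $\overline w=\min_{p>0}\overline H(-p)/p$. Theorem \ref{thm-main} contains (\ref{BNthm}):

\begin{prop}\label{prop-BN}
One has
$$\underline w\leq\liminf_{n\to\infty}\frac n{\tau(n)}\leq w_*\leq w^*\leq\limsup_{n\to\infty}\frac n{\tau_{Kn}(n)}\leq\overline w .$$
\end{prop}

For $a\equiv c\equiv1$ and $q\equiv0$, we will see that $\tau(n)=n/2+O(1)$ and $D(n)\asymp\ln n$. This recovers the order of Bramson's delay and shows that the lower bound on $D$ is attained.

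\subsection{Applications and optimality of the exponents}

In both examples $a\equiv1$, $q\equiv0$ and $f(x,s)=c(x)s(1-s)$.

\subsubsection*{Slowly converging coefficients}

\begin{prop}\label{prop-power}
Assume that $c(x)=1+x^{-\beta}$ for large $x$, with $0<\beta<1/2$. Then, as $x\to+\infty$,
$$T(x)-\int_0^x\frac{dy}{2\sqrt{c(y)}}\asymp x^{(1-2\beta)/3}.$$
\end{prop}

These media have a spectral gap once the origin is far enough to the right. So the exponent $1/3$ in Theorem \ref{thm-gap} cannot be lowered.

\subsubsection*{Sparse favourable sites}

\begin{prop}\label{prop-traps}
There are a bounded Lipschitz function $c\geq1$ and integers $n_j\to\infty$ such that
$$T(n_j)-\tau(n_j)\asymp D(n_j)\asymp\sqrt{n_j},\qquad\limsup_{x\to\infty}\frac{T^+(x)-\min_{n\geq x}\tau(n)}{\sqrt x}>0 .$$
\end{prop}

\section{Properties of the time and of the delay}

\subsection{Local growth}

\begin{lem}\label{lem-growth}
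Let $\vartheta\in(0,1)$. There is $C_\vartheta$ such that, if $t\geq1$, $y,y'\geq0$ and $u(t,y)\geq\e$, then $u(t',y')\geq\vartheta$ for all $t'\geq t+C_\vartheta(1+|y-y'|+|\ln\e|)$.
\end{lem}

\begin{pf}
By the Harnack inequality, $u(t+1,\cdot)\geq\kappa\e$ on $(y,y+L)$. Let $\varphi$ be the principal eigenfunction of this interval, with maximum $1$. We have $f(x,s)\geq c(x)s-Cs^{1+\alpha}$. By (\ref{defL}), the function $\min\{\kappa\e e^{\eta(t'-t-1)/2},\e_1\}\varphi$ is therefore a subsolution for a fixed small $\e_1$. Using the Harnack inequality again, we find a fixed $\vartheta_0>0$ such that $u(t',\cdot)\geq\vartheta_0$ on $[y-1,y+L+1]$ for all $t'\geq t+C(1+|\ln\e|)$. Repeating the argument with $\e=\vartheta_0$, we see that this bound spreads at a positive speed in both directions within $[0,\infty)$.

It remains to pass from $\vartheta_0$ to $\vartheta$. For bounded $y'$ we use that $u\to1$ locally uniformly. If the conclusion failed along a sequence $y'\to\infty$, translates of $u$ would converge to an entire solution of a limit equation, with values in $[\vartheta_0,1]$ and not identically $1$. Comparison with $z'=\inf_xf(x,z)$ rules this out.
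\end{pf}

In particular $T(n)\leq Cn$, and our definitions of $w_*$ and $w^*$ agree with those of \cite{BN}. The first step of the proof also applies to $u_n$, in $(0,L)$ and in $(n-L,n)$. It shows that $u_n(t,0)\geq\vartheta_0$ for $t\geq C$, and that
\begin{equation}\label{growthn}
t\geq1,\quad u_n(t,n)\geq\e\quad\Longrightarrow\quad T_0(n)\leq t+C(1+|\ln\e|).
\end{equation}

\subsection{A representation by counting zeros}

For $0\leq y<z\leq b$ and $\omega\in\R$, let $\nu_{y,z}(\omega)$ be the number of zeros of $\phi_\omega$ in $(y,z]\setminus\{b\}$. By Sturm's theorems,
\begin{equation}\label{sturm}
\nu_{y,z}=0\hbox{ on }[\lambda(y),\infty),\qquad\nu_{y,z}\geq1\hbox{ on }(\lambda(z),\lambda(y))\hbox{ and on }(-\infty,\Lambda(y,z)).
\end{equation}
The next identity is a form of the classical Thouless formula on a bounded interval.

\begin{lem}\label{lem-mu}
Let $\gamma>\max\{\lambda(y),0\}$. Then
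\begin{equation}\label{thouless}
\int_y^z\dot\mu(\gamma,\cdot)=\int\frac{\nu_{y,z}(\omega)}{(\gamma-\omega)^2}\,d\omega,\qquad\int_y^z\rho(\gamma,\cdot)=2\int\frac{\nu_{y,z}(\omega)}{(\gamma-\omega)^3}\,d\omega .
\end{equation}
Moreover:

i) $\dot\mu>0$ and $\rho\geq0$. As functions of $\gamma$, $\rho(\gamma,y)$ is nonincreasing and $(\gamma-\lambda(y))^3\rho(\gamma,y)$ is nondecreasing.

ii) If $\gamma$ stays bounded and $z=y+1$, the two integrals in (\ref{thouless}) are bounded below by a positive constant. They are bounded above if, in addition, $\gamma-\lambda(y)$ stays away from $0$.

iii) $\mu(\gamma,y)\leq C(1+\sqrt\gamma)$ if $y\leq b-1$; $\ \mu(\gamma,y)\geq-C(1+\sqrt\gamma)$ if $\gamma>\lambda(y-1)$; and $\mu(\gamma,y)\geq\kappa\sqrt\gamma$ if $\gamma\geq C$.
\end{lem}

\begin{pf}
The function $\gamma\mapsto\phi_\gamma(y)$ is entire of order $1/2$. Its zeros are the Dirichlet eigenvalues $\lambda_j$ of $(y,b)$, and they are simple. Hadamard's theorem gives
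$$\partial_\gamma\ln\phi_\gamma(y)=\sum_j\frac1{\gamma-\lambda_j}=\int\frac{\#\{j:\lambda_j>\omega\}}{(\gamma-\omega)^2}\,d\omega,$$
and the numerator equals $\nu_{y,b}(\omega)$. Subtracting the same identity at $z$ and differentiating in $\gamma$, we get (\ref{thouless}). Letting $z\downarrow y$ gives i), with $\dot\mu\geq0$.

Next, $\mu$ solves the Riccati equation
\begin{equation}\label{riccati}
a\mu'=a\mu^2-q\mu+c-\gamma,\qquad\mu(\gamma,b^-)=+\infty .
\end{equation}
Thus $a\dot\mu'=-1$ at any zero of $\dot\mu$, and so $\dot\mu>0$. Sturm comparison gives $\kappa\sqrt{\omega_-}-C\leq\nu_{y,y+1}(\omega)\leq C(1+\sqrt{\omega_-})$, where $\omega_-=\max\{-\omega,0\}$. This proves ii). If one of the first two bounds in iii) failed, $\mu$ would blow up within distance less than $1$ of $y$, respectively to the right or to the left. For the last bound, note that $\mu'<0$ wherever $\mu=\kappa\sqrt\gamma$, when $\gamma$ is large.
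\end{pf}

As in \cite{GF}, we interpret these quantities through hitting times. Let $X$ be the diffusion with generator $a\partial_{xx}+q\partial_x$, and let $\zeta_y$ be its hitting time of $y$. For $y<z<b$, let
$$m_{y,z}(dt):=\mathbb E_z\Big[e^{\int_0^{\zeta_y}c(X_s)ds};\ \zeta_y\in dt,\ \zeta_y<\zeta_b\Big].$$
By the Feynman--Kac formula, a solution of $\partial_tv=\L v$ in $(y,b)$ which vanishes initially and at $b$ satisfies $v(\cdot,z)=m_{y,z}*v(\cdot,y)$. Subsolutions satisfy the corresponding inequality. For $\gamma>\lambda(y)$, the measure $e^{-\gamma t}m_{y,z}(dt)$ has mass $\phi_\gamma(z)/\phi_\gamma(y)$. Let $\pi^\gamma_{y,z}$ be its normalization. By (\ref{thouless}) and analytic continuation,
\begin{equation}\label{levy}
\int e^{-st}\pi^\gamma_{y,z}(dt)=\exp\Big(-\int\nu_{y,z}(\omega)\Big[\frac1{\gamma-\omega}-\frac1{\gamma+s-\omega}\Big]d\omega\Big),\qquad{\rm Re}\,s\geq0 .
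\end{equation}
Hence $\pi^\gamma_{y,z}$ is infinitely divisible, with L\'evy density $\int\nu_{y,z}(\omega)e^{-(\gamma-\omega)t}d\omega$ on $t>0$. Its mean and variance are the two integrals in (\ref{thouless}).

\subsection{The optimal path}

For a path $\Gamma$, with the convention $\Gamma(n)=\gamma_n$, put
$$\bar t(y):=\int_0^y\dot\mu(\Gamma(z),z)\,dz,\qquad h(y):=\int_0^y\big[\mu(\Gamma(z),z)-\Gamma(z)\dot\mu(\Gamma(z),z)\big]dz .$$

\begin{lem}\label{lem-opt}
The time $S_b$ has a unique maximizer. It takes values in $(\eta,\gamma_+]$, where $\gamma_+>\sup c$ does not depend on $n$ or $b$. For this path:

i) $h(k)\geq0$ for all $k$, with equality if $k=n$ or $\gamma_k>\gamma_{k+1}$. Moreover, $h\geq-C$ on $[0,n]$.

ii) $\int_0^y\mu(\Gamma,\cdot)/\Gamma=\bar t(y)+h(y)/\Gamma(y)$. In particular $\tau_b(n)=\bar t(n)$, and $\tau_b(n)\asymp n$.

iii) If $\gamma_j^*$ maximizes the $j$-th term of $S_b$, then $\min_{j\leq k}\gamma^*_j\leq\gamma_k\leq\max_{j\geq k}\gamma^*_j$.
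\end{lem}

\begin{pf}
Let $S^k(\theta)$ be the $k$-th term as a function of $\theta=1/\gamma$. Its first two derivatives are $\int_{k-1}^k(\mu-\gamma\dot\mu)$ and $-\gamma^3\int_{k-1}^k\rho<0$. It tends to $-\infty$ as $\gamma\downarrow\lambda(k-1)$, and $\lambda(k-1)>\eta$. Since $S^k(\theta)\asymp\sqrt\theta$ for small $\theta$, concavity shows that $S^k$ is increasing on a fixed interval $(0,1/\gamma_+]$. Existence, uniqueness and the bounds follow.

Lowering $\theta_1,\dots,\theta_k$ by the same small amount is always allowed, so $h(k)\geq0$. Raising them is allowed if $k=n$ or $\gamma_k>\gamma_{k+1}$, and then $h(k)=0$. As $h'\leq\mu\leq C$, we get i). Integrating $h'/\Gamma$ by parts gives the identity in ii). The bound $\mu\leq C$ and the choice of a large constant path give $\tau_b(n)\asymp n$.

Finally, let $\{i,\dots,i'\}$ be the set of indices $j$ with $\gamma_j=\gamma_k$. Then $h(k)-h(i-1)\geq0\geq h(i')-h(k-1)$. So $(S^j)'(\theta_k)\geq0$ for some $j\in[i,k]$, and $(S^j)'(\theta_k)\leq0$ for some $j\in[k,i']$. This is iii).
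\end{pf}

\subsection{The size of the delay}

From now on $\delta$ always denotes a power of $2$. We write $j_\delta(y):=\delta^2\rho(\Gamma(y)+\delta,y)$.

\begin{pf}[Proof of part 1 of Theorem \ref{thm-main}]
Consider any path with values in $(\eta,\gamma_+]$. For $\delta\leq1$, at most $C/\delta$ dyadic intervals of length $\delta$ meet its range. One of them contains at least $\kappa n\delta$ of the $\gamma_k$, and then $J(I)\geq\kappa n\delta^3$ by Lemma \ref{lem-mu} ii). Summing over $n^{-1/3}\leq\delta\leq1$, we get
\begin{equation}\label{Dlog}
D_b(\Gamma)\geq\kappa\ln n .
\end{equation}
Next, $\delta\rho(\gamma+\delta,y)\leq\dot\mu(\gamma,y)-\dot\mu(\gamma+\delta,y)\leq\dot\mu(\gamma,y)$. For the optimal path this gives
\begin{equation}\label{jsum}
\int_0^nj_\delta\leq\delta\,\bar t(n)\leq Cn\delta .
\end{equation}
Hence $D(n)\leq C\sum_{\delta\leq1}\min\{1/\delta,n\delta\}\leq C\sqrt n$.
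\end{pf}

\section{Proof of the estimates on the invasion time}

\subsection{The lower bound}

Let $U_b$ solve
$$\partial_tU=a\partial_{xx}U+q\partial_xU+c\min\{U,4-U\}\quad\hbox{in }(0,\infty)\times(0,b),$$
with $U(t,0)=1$, $U(t,b)=0$ and $U(0,\cdot)=0$. This function is nondecreasing in $t$, takes values in $[0,4]$, and satisfies $\partial_tU\leq\L U$.

\begin{prop}\label{prop-low}
For every path $\Gamma$ with values in $(\eta,\gamma_+]$ and all $t>0$,
$$U_b(t,n)\leq C\exp\Big(\frac\eta2\big(t-S_b(\Gamma)-\kappa D_b(\Gamma)\big)\Big).$$
\end{prop}

The proof follows two weighted norms in time, whose ratio measures the width of $e^{-\gamma t}U_b(t,y)$. A narrow profile loses $L^2$ norm when $y$ increases. A wide profile loses $L^1$ norm when $\gamma$ decreases.

\begin{pf}
1. Let $v=U_b/4$. For $p=1,2$, put
$$N_p(\gamma,y):=\Big(p\gamma\int_0^\infty e^{-p\gamma t}v(t,y)^pdt\Big)^{1/p},\qquad F_p:=-\frac1\gamma\ln N_p,\qquad\sigma:=\frac{N_1^2}{N_2^2}.$$
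Let $Y,Y'$ be independent random variables in $[0,\infty]$ with distribution function $v(\cdot,y)$. Then $N_1=\mathbb Ee^{-\gamma Y}$ and $N_2^2=\mathbb Ee^{-2\gamma\max\{Y,Y'\}}$. It follows that $0\leq F_1\leq F_2$ and $\sigma\geq1$. By Jensen's inequality, $F_1$ and $F_2$ are nonincreasing in $\gamma$. The function $P(t):=\gamma e^{-\gamma(t-F_1)}v(t,y)$ is a probability density, and $\int P^2=\gamma/(2\sigma)$.

Complete the graph of $\Gamma$ by vertical segments into a continuous curve from $(\gamma,y)=(\gamma_++1,0)$ to $(\eta/2,n)$. Along this curve, define the continuous functions
$$E_p:=F_p(\gamma,y)-\int_0^y\frac{\mu(\Gamma,\cdot)}{\Gamma}.$$

2. {\em Horizontal segments.} If $y<z$ lie on such a segment, then $v(\cdot,z)\leq m_{y,z}*v(\cdot,y)$. So $E_1$ is nondecreasing, and
$$E_2(z)-E_2(y)\geq-\frac1\gamma\ln\frac{\|\pi^\gamma_{y,z}*P\|_2}{\|P\|_2}.$$
We use Nash's splitting of frequencies \cite{Nash}. We have $|\widehat P|\leq1$ and $\int|\widehat P|^2=\pi\gamma/\sigma$. So at least half of this integral comes from $|\xi|\geq\xi_0:=\pi\gamma/(4\sigma)$. For such $\xi$, formula (\ref{levy}) gives $|\widehat{\pi^\gamma_{y,z}}(\xi)|\leq e^{-R}$, where
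$$R:=\int\frac{\xi_0^2\ \nu_{y,z}(\omega)}{(\gamma-\omega)((\gamma-\omega)^2+\xi_0^2)}\,d\omega .$$
Therefore $E_2(z)-E_2(y)\geq\kappa\min\{1,R\}$. For all $g>0$,
$$\sum_{\delta\leq1/\sigma}\frac{\delta^2}{(g+\delta)^3}\leq\frac{C\xi_0^2}{g(g^2+\xi_0^2)},$$
so $R\geq\kappa\sum_{\delta\leq1/\sigma}\int_y^zj_\delta$. Letting $z\downarrow y$, we obtain the inequality between measures
\begin{equation}\label{horiz}
dE_2\geq\kappa\sum_{\delta\leq1/\sigma}j_\delta(y)\,dy .
\end{equation}

3. {\em Vertical segments.} Both $E_1$ and $E_2$ are nondecreasing there. As $P\leq\gamma e^{-\gamma(t-F_1)}$, we have
$$-\gamma\,\partial_\gamma F_1=\frac1\gamma+\int(F_1-t)P\,dt\geq\int(F_1-t)_+P\,dt .$$
Suppose that $\sigma\geq16$, and let $d=\sigma/(16\gamma)$. By the Cauchy--Schwarz inequality, $P$ gives mass at most $1/4$ to $[F_1-d,F_1+d]$. It gives mass at most $e^{-1}$ to $(F_1+d,\infty)$. So the last integral is at least $d/4$, and
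\begin{equation}\label{vert}
dE_1\geq\kappa\,\sigma\,{\bf 1}_{\{\sigma\geq16\}}\,|d\gamma| .
\end{equation}
Since $\ln\sigma=2\gamma(E_2-E_1)$, it follows that, on the whole curve,
\begin{equation}\label{TV}
|d\ln\sigma|\leq C\big(dE_1+dE_2+\ln\sigma\,|d\gamma|\big)\leq C\big(dE_1+dE_2+|d\gamma|\big).
\end{equation}

4. {\em Summation.} Let $I$ be a dyadic interval of length $\delta\leq\min\{\eta/2,1/32\}$ which meets the range of $\Gamma$. The other intervals contribute at most $C$ to $D_b(\Gamma)$. Let $A_I$ be the arc of the curve on which $\gamma\in I$. One of the following holds.
\begin{itemize}
\item $\sigma\leq1/\delta$ on $A_I$. Then $J(I)=\int_{A_I}j_\delta{\bf 1}_{\{\delta\leq1/\sigma\}}dy$.
\item $\sigma\geq1/(2\delta)$ on $A_I$. Then $1=\int_{A_I}\delta^{-1}{\bf 1}_{\{32\leq1/\delta\leq2\sigma\}}|d\gamma|$.
\item $\sigma$ crosses $(1/(2\delta),1/\delta)$ on $A_I$. Then $\ln2\leq\int_{A_I}{\bf 1}_{\{1/2<\sigma\delta<1\}}|d\ln\sigma|$.
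\end{itemize}
For fixed $\delta$ the arcs are disjoint. We sum over $I$ and use (\ref{horiz}), (\ref{vert}) and (\ref{TV}) in the three cases respectively. At the end of the curve, this gives $D_b(\Gamma)\leq C(1+E_1+E_2)\leq C(1+E_2)$. Hence
$$F_2(\eta/2,n)\geq S_b(\Gamma)+\kappa D_b(\Gamma)-C .$$
Finally $v(t,n)\leq e^{\gamma t}N_2(\gamma,n)$, because $v$ is nondecreasing in $t$. We conclude by taking $\gamma=\eta/2$.
\end{pf}

\subsection{A linear problem with a moving boundary}

We turn to the upper bound. Until the end of Section \ref{sec-cross}, $b=n+L$ and $\Gamma$ is the optimal path, extended by $\gamma_n$ on $[n,b)$.

By Lemma \ref{lem-mu} iii), $|\mu(\gamma_n,n)|\leq C$. By Gronwall's lemma, $|\phi_{\gamma_n}|+|\phi'_{\gamma_n}|\asymp1$ on $[n,b]$, and the first two derivatives of $\phi_\gamma$ in $\gamma$ are bounded there. Hence $\phi_{\gamma_n}(n)\geq\kappa$, and
\begin{equation}\label{end}
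\phi_{\gamma_n}\leq C\phi_{\gamma_n}(n)\hbox{ on }[n,b],\qquad\int_n^b\rho(\gamma_n,\cdot)=-\partial_\gamma^2\ln\phi_\gamma(n)\big|_{\gamma=\gamma_n}\leq C .
\end{equation}

Following \cite{G,HNRR}, we replace the nonlinearity by a Dirichlet condition on a curve. Fix a power of two $\delta_0\geq\max\{1,\gamma_+\}$, and let
$$\Omega:=\{(t,y):\ 0<y<b,\ -128<t<\bar t(\min\{y,n\})\}.$$
Let $v$ solve $\partial_tv=\L v$ in $\Omega$, with $v(t,0)=e^{\gamma_1t}$ for $-128<t<0$ and $v=0$ on the rest of the parabolic boundary. We extend $v$ by zero.

\begin{lem}\label{lem-vbound}
One has $v\leq C$.
\end{lem}

\begin{pf}
Let $s(y):=\int_0^y\mu(\Gamma,\cdot)/\Gamma$. Suppose that $v(t,k-1)\leq e^{\gamma_k(t-s(k-1))}$ for all $t$, as is the case for $k=1$. By comparison,
$$v(t,y)\leq e^{\gamma_k(t-s(k-1))}\frac{\phi_{\gamma_k}(y)}{\phi_{\gamma_k}(k-1)}\qquad\hbox{for }y\geq k-1 .$$
For $y\leq k$, the right-hand side equals $e^{\gamma_k(t-s(y))}$. By Lemma \ref{lem-opt}, this is at most $e^{-h(y)}\leq C$ in $\Omega$. Moreover $v(t,k)=0$ for $t>s(k)$, because $s(k)\geq\bar t(k)$. As $\gamma_{k+1}\leq\gamma_k$, the assumption holds at the next rank. For $y\geq n$ we use (\ref{end}).
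\end{pf}

The main step is the following estimate.

\begin{prop}\label{prop-up}
One has $\int v(t,n)\,dt\geq e^{-CD(n)}$.
\end{prop}

To prove it, we cut $[0,n]$ into $O(D(n))$ blocks, each of which can be crossed with the loss of a bounded factor.

\subsection{Decomposition into blocks}

Put $g:=\Gamma-\lambda>0$. A {\em state} is a pair $(y,\delta)$ with $0\leq y<b$. To a state we attach $\gamma:=\Gamma(y)$, the {\em width} $\ell:=1/\delta$, the {\em horizon}
$$y^*:=\inf\big(\{z\in(y,b):\ \Gamma(z)<\gamma-2\delta\}\cup\{b\}\big),$$
and the two nondecreasing functions
$$V(z):=\int_y^z\rho(\gamma+\delta,\cdot),\qquad\Delta(z):=\int_y^z\big[\dot\mu(\Gamma,\cdot)-\dot\mu(\gamma+\delta,\cdot)\big].$$
Note that $\Delta\geq\delta V$. We call the state {\em safe} if $V(y^*)\geq4r\ell^2$. Here $r\in(0,10^{-3})$ is a constant so small that all the states with $y\leq n$ and $\delta\in\{\delta_0/2,\delta_0\}$ are safe. Such an $r$ exists by Lemma \ref{lem-mu} ii), since these states have horizon $b$.

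\begin{lem}\label{lem-moves}
From a safe state, at least one of the following moves leads to a safe state, with $y<y'<y^*$:

{\em widening:} $\Delta(y')=32\ell$, and the new state is $(y',\delta/2)$;

{\em narrowing:} $\Delta(y')\leq32\ell$, $V(y')=r\ell^2$, and the new state is $(y',2\delta)$.
\end{lem}

\begin{pf}
We first observe that
\begin{equation}\label{near}
g(y)\leq\delta\quad\Longrightarrow\quad(y,\delta)\hbox{ is safe.}
\end{equation}
Indeed, in this case $\lambda(y^*)<\gamma-2\delta$ and $\lambda(y)\geq\gamma-\delta$. By (\ref{sturm}) and (\ref{thouless}), $V(y^*)\geq2\delta/(3\delta)^3\geq4r\ell^2$.

Now let $(y,\delta)$ be safe, and define $y'<y^*$ by $V(y')=r\ell^2$. We claim that $(y',2\delta)$ is safe. By (\ref{near}) we may assume that $g(y')>2\delta$. Lemma \ref{lem-mu} i) then gives, for $z\geq y'$,
$$\rho(\Gamma(y')+2\delta,z)\geq\rho(\gamma+2\delta,z)\geq(3/4)^3\rho(\gamma+\delta,z).$$
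The new horizon is at least $y^*$, and $(3/4)^3\cdot3r\ell^2\geq4r(\ell/2)^2$. This proves the claim. So narrowing is possible if $\Delta(y')\leq32\ell$.

Otherwise there is $y''<y'$ with $\Delta(y'')=32\ell$ and $V(y'')\leq r\ell^2$. If $g\geq\delta/4$ on $[y,y'']$, then on this interval
$$\dot\mu(\Gamma,\cdot)-\dot\mu(\gamma+\delta,\cdot)\leq3\delta\,\rho(\Gamma,\cdot)\leq3\cdot13^3\,\delta\,\rho(\gamma+\delta,\cdot).$$
This gives $\Delta(y'')<7\ell$, a contradiction. So $g(z)<\delta/4$ for some $z\in[y,y'']$. If $\lambda(y'')\leq\lambda(z)-\delta/4$, then $\nu_{y,y''}(\omega)\geq1$ on $(\lambda(z)-\delta/4,\lambda(z))$, where $\gamma+\delta-\omega<4\delta$. This gives $V(y'')\geq\ell^2/128$, again a contradiction. Hence $g(y'')<\delta/2$, and $(y'',\delta/2)$ is safe by (\ref{near}).
\end{pf}

We start from $(0,\delta_0)$. We widen whenever this leads to a safe state with $y'<y^*$, and we narrow otherwise. We stop, with a last block $[y,n]$, in two cases: when the chosen move would end at some $y'\geq n$, or when $\delta=\delta_0$ and $\Delta(n)\leq32\ell$. If $\delta=\delta_0$ and $\Delta(n)>32\ell$, widening is possible by the choice of $r$. So $\delta$ never exceeds $\delta_0$.

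\begin{lem}\label{lem-count}
The procedure stops after $N\leq CD(n)$ blocks. The width of the last block is at most $C$.
\end{lem}

\begin{pf}
Fix a dyadic interval $I$ of length $\delta$. Suppose that narrowing moves are made from states $(y^1,\delta),\dots,(y^{m+1},\delta)$, in this order, with all $\Gamma(y^i)\in I$. Then $\Gamma\in I$ on $[y^1,y^{m+1}]$. For $z$ in this interval, consider the values $\rho(\gamma'+\delta',z)$ with $\Gamma(z)\leq\gamma'\in I$ and $\delta'\in\{\delta/2,\delta\}$. By Lemma \ref{lem-mu} i), they are within a factor $64$ of one another. So each of the first $m$ blocks adds at least $r\ell/64$ to the function $\Delta$ of the state $(y^1,\delta)$. This function therefore reaches $32\ell$, at a point $y'$, after a bounded number of these blocks. Each of the remaining ones adds at least $r\ell^2/64$ to the function $V$ of the state $(y',\delta/2)$, and lies before its horizon. If $m$ were large, that state would be safe and we would have widened at $y^1$. Hence $m\leq C$.

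A narrowing block of width $1/\delta$ satisfies $\int j_\delta\geq r$. On it, $\Gamma$ stays in its initial dyadic interval or in one of the two below. If $\delta\leq1$, one of these three intervals thus has $J\geq r/3$. Only boundedly many intervals with $1<\delta\leq\delta_0$ meet the range of $\Gamma$. So there are at most $C+CD(n)\leq CD(n)$ narrowing moves.

Safe states satisfy $4r\ell^2\leq\int_y^b\rho(\Gamma,\cdot)<\infty$. So there are finitely many widening moves, and the procedure stops. By (\ref{end}), the same inequality shows that a safe state with $y\geq n$ has width at most $C$. Hence the last block has width at most $C$. The number of widening moves then exceeds the number of narrowing moves by at most $C$.
\end{pf}

\subsection{Crossing the blocks}\label{sec-cross}

\begin{pf}[Proof of Proposition \ref{prop-up}]
1. Write the blocks as $[y_{i-1},y_i]$, $1\leq i\leq N$, with states $(y_{i-1},\delta_i)$. Put $\widetilde\gamma_i:=\Gamma(y_{i-1})+\delta_i$ and $w_i:=16/\delta_i$. Start $X$ from $n$, fix $t'\in(-8w_1,-w_1)$, and let
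$$t(y):=t'+\zeta_0-\zeta_y,\qquad Z(y):=\bar t(y)-t(y)\qquad(0\leq y\leq n).$$
Suppose that $\zeta_0<\zeta_b$ and that $Z>0$ on $[0,n]$. Then $(t(n)-s,X_s)$ stays in $\Omega$ for $s<\zeta_0$, because $X_s=y\leq n$ implies $s\geq\zeta_y$. By the Feynman--Kac formula and Fubini's theorem, it is therefore enough to prove that, for every such $t'$,
$$W:=\mathbb E_n\Big[e^{\int_0^{\zeta_0}c(X_s)ds};\ \zeta_0<\zeta_b,\ Z>0\hbox{ on }[0,n]\Big]\geq e^{-CN}.$$

Let
$$G:=\sum_{i=1}^N\Big[\widetilde\gamma_i\big(t(y_i)-t(y_{i-1})\big)-\int_{y_{i-1}}^{y_i}\mu(\widetilde\gamma_i,\cdot)\Big].$$
By the strong Markov property, $e^{\int_0^{\zeta_0}c(X_s)ds-G}{\bf 1}_{\{\zeta_0<\zeta_b\}}$ is the density of a probability measure $\mathbb Q$. Under $\mathbb Q$, the process $t(\cdot)$ has independent increments, with laws $\pi^{\widetilde\gamma_i}_{y,z}$ inside the $i$-th block. Moreover $W=\mathbb E_{\mathbb Q}[e^G;\ Z>0]$.

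2. Consider one block $[y,y']$, and drop the index $i$. On this block
$$Z(z)=Z(y)+\Delta(z)-M(z),$$
where $M$ is centered, has independent increments and positive jumps, and has variance $V(z)$. We have $\Delta(y')\leq2w$ and $V(y')\leq\ell\Delta(y')\leq w^2/8$. Kolmogorov's inequality gives
\begin{equation}\label{kolm}
\mathbb Q(\sup|M|\leq w/2)\geq1/2 .
\end{equation}
Assume that $Z(y)\in[w,8w]$. We claim that, with conditional probability at least $\kappa$, the process $Z$ stays positive on the block and ends in
$$[2w,16w]\ \hbox{ (widening)},\qquad[w/2,4w]\ \hbox{ (narrowing)},\qquad(0,11w]\ \hbox{ (last block)}.$$
Put $p:=Z(y)+\Delta(y')\leq10w$. The event in (\ref{kolm}) proves the claim in all cases except that of a narrowing block with $p>3w$.

In that case, $M(y')/\ell$ is centered and infinitely divisible, has no negative jumps, and has variance $r$. By (\ref{levy}), its fourth cumulant is at most $12r$, since $\widetilde\gamma-\omega\geq\delta$ on the support of $\nu_{y,y'}$. The laws with these properties form a weakly compact set. None of them is bounded above, because an infinitely divisible law which is bounded above has no Gaussian part and no positive jumps \cite[Theorem 24.7]{Sato}. Hence $\mathbb Q(M(y')>7w)\geq\kappa$.

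So $M$ passes above the level $p-3w$ with probability at least $\kappa$. Its jump intensities are mixtures of exponential densities with rates at least $\delta$. Given that the passage occurs, the overshoot is therefore less than $w/2$ with probability at least $1-e^{-8}$. After the passage, Kolmogorov's inequality shows that $M$ moves by at most $w/2$ with probability at least $1/2$. On this event $M<p-2w\leq Z(y)$ throughout the block, so $Z>0$. Also $Z(y')=p-M(y')\in[2w,7w/2]$. The claim is proved.

3. Let $Z_i:=Z(y_i)$. By step 2, with $\mathbb Q$-probability at least $\kappa^N$ we have $Z>0$ on $[0,n]$ and $Z_i\leq C/\delta_i$ for $1\leq i\leq N$. The concavity of $\mu$ in $\gamma$ gives $\widetilde\gamma_i\dot\mu(\Gamma,\cdot)-\mu(\widetilde\gamma_i,\cdot)\geq-h'$. As $h(n)=0$,
$$G\geq-\sum_{i=1}^N\widetilde\gamma_i(Z_i-Z_{i-1})\geq-\widetilde\gamma_NZ_N-\sum_{i<N}(\widetilde\gamma_i-\widetilde\gamma_{i+1})Z_i .$$
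Each move ends before its horizon, so $\widetilde\gamma_i-\widetilde\gamma_{i+1}\leq3\delta_i$. By Lemma \ref{lem-count}, $\widetilde\gamma_NZ_N\leq C$. Thus $G\geq-CN$ on this event, and $W\geq e^{-CN}$.
\end{pf}

\subsection{Conclusion of the proof}

\begin{pf}[Proof of parts 2 and 3 of Theorem \ref{thm-main}]
Let $\underline u:=\e e^{-(t+128)/n}v$, with $\e=\kappa n^{-1/\alpha}$. By Lemma \ref{lem-vbound}, if $\kappa$ is small then $\underline u\leq\vartheta_0$ and
$$\partial_t\underline u-\L\underline u=-\underline u/n\leq f(x,\underline u)-c\,\underline u\quad\hbox{in }\Omega .$$
Since $u_n(t,0)\geq\vartheta_0$ for $t\geq C$, comparison gives $u(t+C,\cdot)\geq u_n(t+C,\cdot)\geq\underline u(t,\cdot)$ in $\Omega$. The function $v(\cdot,n)$ is supported in $[-128,\tau(n)]$, and $\tau(n)\leq Cn$. By Proposition \ref{prop-up} and (\ref{Dlog}), there is $t\leq\tau(n)$ with $\underline u(t,n)\geq e^{-CD(n)}$. Lemma \ref{lem-growth} and (\ref{growthn}) now give the two upper bounds.

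We have $u_n\leq U_{n+L}$ on $(0,n+L)$. So the lower bound on $T_0(n)$ follows from Proposition \ref{prop-low}.

Let $C_1:=\sup(a+|q|+c)$. Then $u\leq e^{C_1t-x}$, and comparison gives $u\leq U_b+e^{C_1t-b}$ on $(0,b)$. As $T(n)\leq Cn$, we can fix $K\geq2$ such that
\begin{equation}\label{cut}
U_b(T(n),n)\geq1/4\quad\hbox{for all }b\geq Kn .
\end{equation}
We conclude by (\ref{Dlog}) and Proposition \ref{prop-low}, applied to the optimal path for $b=Kn$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop-BN}]
By Theorem \ref{thm-main}, only the two outer inequalities need a proof.

Let $w>\overline w$. There are $p>0$, an integer $R$ and a function $\psi=e^{-px+o(x)}$ such that $\L\psi\leq\gamma\psi$ on $[R,\infty)$, with $\gamma=pw$. Then $\gamma>\Lambda(R,b)$, and the maximum principle gives $\phi_\gamma(n)/\phi_\gamma(R)\leq\psi(n)/\psi(R)$. Take the path equal to a large constant on $[0,R)$ and to $\gamma$ afterwards. It shows that $\tau_{Kn}(n)\geq n/w-o(n)$.

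Now let $w<\underline w$, $b=n+L$, and fix $\gamma>0$. For each $p\geq\gamma/w$ we have $\underline H(-p)>\gamma$. So there is a test function $\psi_p=e^{-px+o(x)}$ with $\L\psi_p\geq(\gamma+\e_p)\psi_p$ for large $x$, where $\e_p>0$. By (\ref{riccati}), there is $\kappa_p>0$ such that $z_p:=\mu(\gamma,\cdot)+\psi_p'/\psi_p$ satisfies $z_p'\geq\kappa_p$ wherever $|z_p|\leq\kappa_p$. Thus $z_p$ crosses $[-\kappa_p,\kappa_p]$ at most once, over a length at most $2$.

Let $C_\gamma$ be an upper bound for $\mu(\gamma,\cdot)$ on $[0,n]$, independent of $n$. Cover $[\gamma/w,C_\gamma]$ by finitely many intervals $(p-\kappa_p/2,p+\kappa_p/2)$. Let $Y\subset[0,n]$ be an interval on which $\gamma>\lambda$. Up to a bounded length, $Y$ splits into boundedly many pieces on which $|z_p|\geq\kappa_p$ for all these $p$. On a piece of length at least $\e n$, with $n$ large, the mean of $\mu(\gamma,\cdot)$ lies outside the cover, hence below $\gamma/w$. Therefore
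$$\int_Y\mu(\gamma,\cdot)\leq\gamma|Y|/w+o(n).$$
We apply this to the finitely many nonempty sets $Y=\{\gamma-\e<\Gamma\leq\gamma\}$, where $\gamma$ is a multiple of $\e$. Since $\mu$ increases with $\gamma$, we get $\tau(n)\leq(1+\e/\eta)n/w+o(n)$.
\end{pf}

\section{Application: the leading edge}

We show that, under (\ref{drift}), a region lying beyond $x$ cannot help the front before it is itself almost invaded.

\begin{pf}[Proof of Theorem \ref{thm-edge}]
The upper bound follows from $T^+(x)\leq T(n)$ for $n\geq x$. The last assertion follows from the two bounds, since $\tau(n)\asymp n$. For the lower bound, we may assume that $x$ is large. By Proposition \ref{prop-low}, it suffices to find $n\geq x$ such that
\begin{equation}\label{goal}
U_{n+L}\big(T^+(x)+1,n\big)\geq\kappa x^{-3}.
\end{equation}

1. Choose $\e_0>0$ so small that, in any interval of length $\e_0$, a solution of $\partial_tv=\L v$ with zero initial value and boundary values at most $1$ stays below $2$. We construct a function $\overline v$ by induction, starting from $t_0=z_0=0$ and $\overline v(0,\cdot)=0$. For $t\in[t_j,t_{j+1})$, it solves $\partial_t\overline v=\L\overline v$ in $(z_j,\infty)$ with $\overline v(t,z_j)=1$. Here $t_{j+1}$ is the first time at which $\overline v=1$ somewhere in $[z_j+\e_0,\infty)$, and $z_{j+1}$ is the largest such point. Put $z(t):=z_j$ on $[t_j,t_{j+1})$. In the region $\{y>z(t)\}$ we have
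$$u\leq\overline v\leq\min\{2,e^{C_1t-y}\}.$$

Let $t^*$ be the smaller of $T^+(x)$ and the first $t_j$ with $z_j\geq x$. Then $t^*\leq Cx$, and $\overline v(t^*-,y^*)\geq1/2$ for some $y^*\geq x$. For integers $b\geq b_0:=x+L$ and $t<t^*$, let $v_b$ solve the linear equation in $\{z(t)<y<b\}$, with zero initial value, $v_b=1$ at $z(t)$ and $v_b=0$ at $b$. We extend it by zero for $y>b$. Then $v_b\leq v_{b+1}\leq\overline v$ and $\overline v-v_b\leq e^{C_1t-b}$.

2. We claim that
\begin{equation}\label{diff}
v_{b+1}-v_b\leq C(1+t)B(t)\quad\hbox{in }\{z(t)<y\leq b\},\qquad\hbox{where }B(t):=v_{b+1}(t,b).
\end{equation}
Up to time $t_{j+1}$ we have $B=m_{z_j,b}*v_{b+1}(\cdot,z_j)$, the Dirichlet point now being $b+1$. By (\ref{sturm}), $\nu_{z_j,b}\geq1$ on $(-\infty,\Lambda)$, where $\Lambda=\Lambda(z_j,b)$. The function ${\bf 1}_{(-\infty,\Lambda)}$ contributes the factor $(\gamma-\Lambda)/(\gamma+s-\Lambda)$ to (\ref{levy}), and the other factor is the Laplace transform of a probability measure. So $m_{z_j,b}$ is the convolution of $e^{\Lambda t}{\bf 1}_{\{t>0\}}$ with a positive measure. Hence
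\begin{equation}\label{rate}
B'(t)\geq\Lambda(z(t),b)\,B(t)\geq0 .
\end{equation}

Let $\chi$ be a smooth cut-off with $0\leq\chi\leq1$, $\chi(b)=1$ and $\chi=0$ on $(-\infty,b-1]$. Since $B'\geq0$, comparison gives $v_{b+1}-v_b\leq B\chi+\psi$, where $\psi$ solves
$$\partial_t\psi-\L\psi=CB(t){\bf 1}_{(b-1,b)}\quad\hbox{in }\{z(t)<y<b\}$$
with zero initial and boundary values. The operator $\L$ is symmetric for the weight $\varpi(y):=a(y)^{-1}\exp\int_0^yq/a$. The energy inequality and (\ref{rate}) give
$$\|\psi(t)\|_{L^2(\varpi)}\leq C\sqrt{\varpi(b)}\int_0^te^{\int_s^t\Lambda(z(s'),b)ds'}B(s)\,ds\leq C\sqrt{\varpi(b)}\;tB(t).$$
By (\ref{drift}), $\varpi(b)\leq C\varpi(y)$ for $0\leq y\leq b$. So $\|\psi(t)\|_{L^2}\leq CtB(t)$. The extension of $\psi$ by zero is a subsolution with source at most $CB$. The local $L^2$--$L^\infty$ estimate now yields (\ref{diff}).

3. Let $t^\circ\leq t^*$ be the supremum of the times up to which $\overline v-v_{b_0}\leq1/x$ in $\{y>z(t)\}$. For $b\geq b_0$ and $t<t^\circ$, we claim that $U_b\geq(1-1/x)^jv_b$ on $[t_j,t_{j+1})$. Indeed, the equation for $U_b$ is linear below the level $2$. Also, by induction and monotonicity in time, for $t\geq t_j$ and $j\geq1$,
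$$U_b(t,z_j)\geq(1-1/x)^{j-1}v_b(t_j-,z_j)\geq(1-1/x)^j .$$
The claim follows by comparison. Since $j\leq x/\e_0$, we get $U_b\geq\kappa v_b$ before $t^\circ$.

If $t^\circ=t^*$, then $v_{b_0}(t^\circ-,y^*)\geq1/4$, and so $y^*\in[x,b_0)$. If $t^\circ<t^*$, then $\sup(\overline v-v_{b_0})=1/x$ at time $t^\circ-$, because this supremum has no upward jump. In that case we write
$$\overline v-v_{b_0}\leq\sum_{b_0\leq b<Cx}(v_{b+1}-v_b)+e^{-x}$$
and use (\ref{diff}). In both cases there are $b\geq b_0$ and $y\in[b-L,b)$ with $v_b(t^\circ-,y)\geq\kappa x^{-3}$. Then $U_b(t^\circ,y)\geq\kappa x^{-3}$. The Harnack inequality, which holds up to the Dirichlet boundary, gives $U_b(t^\circ+1,b-L)\geq\kappa x^{-3}$. This proves (\ref{goal}).
\end{pf}

\section{Application: media with a spectral gap}

\begin{pf}[Proof of Theorem \ref{thm-gap}]
We may assume that $n$ is large. Let $b=n+L$ and $b'=Kn$. The restriction $\Gamma'$ of the optimal path to $[0,n-M)$ is a path for both Dirichlet points.

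1. By Lemma \ref{lem-mu} ii), both $D_b(\Gamma')$ and $D_{b'}(\Gamma')$ are comparable to
$$\sum_I\min\big\{1,|I|^2\#\{k\leq n-M:\gamma_k\in I\}\big\}.$$
The last $M$ steps add at most $C$ to this sum. They add at most $C\ln n$ to $D_b(\Gamma')$: they meet at most $M$ intervals of each length, and the lengths below $1/n$ contribute at most $C$ by (\ref{jsum}). In view of (\ref{Dlog}), all these quantities are comparable to $D(n)$. In particular
$$D(n)\leq C\sum_{\delta\leq1}\min\{1/\delta,n\delta^2\}\leq Cn^{1/3}.$$

2. Fix $\gamma'\in(\sup_z\Lambda(0,z),\gamma_*)$ and $k\leq n-M$. Let $\mu_1>\mu_2>\mu_3$ be the functions $\mu$ associated with $(\gamma_k,b)$, $(\gamma_k,b')$ and $(\gamma',b')$. By (\ref{riccati}), the ratio $Q:=(\mu_1-\mu_2)/(\mu_2-\mu_3)$ satisfies
$$\frac{Q'}Q=\mu_1-\mu_3+\frac{\gamma_k-\gamma'}{a(\mu_2-\mu_3)}\geq\kappa .$$
By Lemma \ref{lem-mu}, the integral of $\mu_2-\mu_3$ over a unit interval is comparable to $1$, and $\mu_1-\mu_2\leq C$ on $[n-1,n]$. So $Q(n-1)\leq C$, and $\int_{k-1}^k(\mu_1-\mu_2)\leq Ce^{-\kappa(n-k)}$. Summing over $k$,
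$$S_{b'}(\Gamma')\geq S_b(\Gamma')-C\geq\tau(n)-C .$$
By (\ref{cut}) and Proposition \ref{prop-low}, $T(n-M)\geq\tau(n)+\kappa D(n)-C$. Lemma \ref{lem-growth} gives the same bound for $T(n)$. The upper bound is in Theorem \ref{thm-main}.

3. Assume now that $a\equiv1$, $q\equiv0$, and take $\gamma_*$ with $\sup c<\gamma_*<2\inf c$ on $[0,\infty)$. Equation (\ref{riccati}) gives
\begin{equation}\label{mudot}
\dot\mu(\gamma,y)=\int_y^b\exp\Big(-2\int_y^z\mu(\gamma,\cdot)\Big)dz .
\end{equation}
With $p=\sqrt{\gamma_*-\inf c}$, it also gives $\mu(\gamma_*,y)\leq p\coth(p(b-y))$. Hence, at $\gamma=\gamma_*$ and as $b-y\to\infty$,
$$\mu-\gamma_*\dot\mu\leq\frac{\gamma_*-2\inf c}{2p}+o(1)<0 .$$
Thus $\gamma_j^*\geq\gamma_*$ for $j\leq n-M$, if $M$ is large. Lemma \ref{lem-opt} iii) shows that there is a spectral gap.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop-power}]
We move the origin so that $c(y)=1+(R+y)^{-\beta}\leq5/4$ for $y\geq0$, with $R$ large. Theorem \ref{thm-gap} then applies. Put $\e(y):=(R+y)^{-1-\beta}+e^{-(n-y)/2}$. For $\gamma\in[3/2,\gamma_+]$, the function $p(y):=\sqrt{\gamma-c(y)}\geq1/2$ is increasing, and $(\mu-p)'=(\mu+p)(\mu-p)-p'$. Integrating from the right and using (\ref{mudot}), we get, on $[0,n]$,
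$$0\leq\mu-p\leq C\e,\qquad0\leq\mu-\gamma\dot\mu-\frac{\gamma-2c}{2p}\leq C\e,$$
with $C$ independent of $R$. Hence $2c(k)-C\e(k)\leq\gamma_k^*\leq2c(k-1)$. Both bounds decrease with $k$ when $R$ is large. By Lemma \ref{lem-opt} iii),
$$\gamma_k=2c(k)+O(\e(k)).$$
The maximum of $p/\gamma$ is $1/(2\sqrt c)$, and it is attained at $\gamma=2c$. As $\sum_k\e(k)\leq C$, this gives $\tau(n)\leq\int_0^ndy/(2\sqrt c)+C$. The path $(2c(k-1))_k$ gives the reverse inequality, up to a constant.

It remains to estimate $D(n)$. Take $\delta\asymp n^{-(1+\beta)/3}$. The values $\gamma_k$ with $n/4\leq k\leq n/2$ fill at least $\kappa n^{-\beta}/\delta$ intervals of length $\delta$, with at least $\kappa\delta n^{1+\beta}$ values in each. So $D(n)\geq\kappa n^{(1-2\beta)/3}$.

Conversely, the sum in Theorem \ref{thm-gap} is subadditive with respect to the set of indices. The last $C\ln n$ indices contribute at most $C\ln n$. The other indices in $[m,2m)$ give values in an interval of length $Cm^{-\beta}$. They contribute at most
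$$C\sum_{\delta\leq1}\min\{1+m^{-\beta}/\delta,\ m\delta^2\}\leq C\big(m^{(1-2\beta)/3}+\ln m\big).$$
Summing over the powers of two $m\leq n$ concludes the proof.
\end{pf}

For $c\equiv1$, the same computation gives $\tau(n)=n/2+O(1)$ and $\gamma_k=2+O(e^{-(n-k)/2})$. The intervals of length $\delta$ then contribute at most $C\min\{1,n\delta^2\}+C\delta^2\ln(2/\delta)$, so that $D(n)\asymp\ln n$.

\section{Application: sparse favourable sites}

\begin{pf}[Proof of Proposition \ref{prop-traps}]
1. Fix a smooth function $\chi\geq0$, $\chi\not\equiv0$, supported in $[0,1]$. For each $\Lambda\in[3,4]$ there is $s(\Lambda)\in(0,C]$ such that $\Lambda$ is the largest eigenvalue of $d^2/dx^2+1+s(\Lambda)\chi$ in $L^2(\R)$. For each $m=2^{2^j}$, $j\geq1$, and $1\leq i\leq m$, put
$$x_i:=m^2+im,\qquad\Lambda_i:=4-i/m .$$
Let $c$ be $1$ plus the sum of all the bumps $s(\Lambda_i)\chi(\cdot-x_i)$, over all $i$ and $m$.

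Fix a large $m$, and let $\delta=1/m$, $3m^2\leq n\leq m^3$ and $b=n+L$. The bumps of the later families lie beyond $b$. Put $z_i:=x_i-m/2$. A partition of unity with gradients $O(1/m)$ in the Rayleigh quotient gives $\lambda(z_i)\leq\Lambda_i+C/m^2$. Truncating the eigenfunction of the $i$-th bump gives $\lambda(z_i)\geq\Lambda_i-C/m^2$. So $|\lambda(z_i)-\Lambda_i|\leq\delta/4$.

2. We claim that there is a constant $A$ such that the optimal path satisfies
\begin{equation}\label{track}
\Gamma(z_{i+1})\leq\gamma':=\Lambda_i+A\delta\qquad\hbox{for }1\leq i<m .
\end{equation}
Suppose not. Let $k$ be the last index with $\gamma_k>\gamma'$, and let $Y:=k-z_i\geq m$. By Lemma \ref{lem-opt}, $h(k)=0\leq h(z_i)$. As $\mu-\gamma\dot\mu$ is nondecreasing in $\gamma$,
\begin{equation}\label{contra}
\int_{z_i}^k\big[\mu(\gamma',\cdot)-\gamma'\dot\mu(\gamma',\cdot)\big]\leq0 .
\end{equation}
There are at most $2Y/m$ bumps in $[z_i,k]$. Sturm comparison gives $\nu_{z_i,k}(\omega)\leq\frac Y\pi\sqrt{(1-\omega)_+}+CY/m$. So, by (\ref{thouless}),
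$$\frac1Y\int_{z_i}^k\dot\mu(\gamma,\cdot)\leq\frac1{2\sqrt{\gamma-1}}+\frac C{m(\gamma-\lambda(z_i))}\qquad\hbox{for }\gamma\geq\gamma'.$$
Let $\gamma''=\sup c+5$. By (\ref{riccati}), $\mu(\gamma'',\cdot)\geq1$, and $(\sqrt{\gamma''-1}-\mu(\gamma'',\cdot))_+$ decays exponentially to the left of each bump. So the mean of $\mu(\gamma'',\cdot)$ on $[z_i,k]$ is at least $\sqrt{\gamma''-1}-C/m$. Integrating the previous inequality from $\gamma'$ to $\gamma''$, we find that the mean of $\mu(\gamma',\cdot)$ is at least $\sqrt{\gamma'-1}-C(\ln m)/m$. The left-hand side of (\ref{contra}) is therefore at least
$$Y\Big(\frac{\gamma'-2}{2\sqrt{\gamma'-1}}-\frac CA-\frac{C\ln m}m\Big).$$
Since $\gamma'\geq3$, this is positive when $A$, and then $m$, are large. This proves (\ref{track}).

3. Let $2\leq i<m$. By (\ref{track}) and $\Gamma>\lambda$, we have $|\Gamma-\Lambda_i|\leq C\delta$ on $[z_i,z_{i+1}]$. Also $\nu_{z_i,z_{i+1}}\geq1$ on $(\lambda(z_{i+1}),\lambda(z_i))$, which has length at least $\delta/2$. So $\int_{z_i}^{z_{i+1}}j_\delta\geq\kappa$. Hence some dyadic interval of length $\delta$, within distance $C\delta$ of $\Lambda_i$, has $J(I)\geq\kappa$. Each interval arises from boundedly many $i$. Thus
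$$D(n)\geq\kappa m\qquad\hbox{for }3m^2\leq n\leq m^3 .$$

Let $n_j$ minimize $\tau$ over $n\geq3m^2$. As $\tau(n)\asymp n$, we have $n_j\asymp m^2$, and $\tau(n)\geq\tau(n_j)+m$ for $n>m^3$. Theorem \ref{thm-edge} gives
$$T(n_j)\geq T^+(3m^2)\geq\tau(n_j)+\kappa m .$$
The reverse bounds on $T(n_j)$ and $D(n_j)$ come from Theorem \ref{thm-main}.
\end{pf}

\end{document}
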